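\documentclass[a4paper,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Tw}{\mathcal{T}_{\Delta}}
\newcommand{\Tc}{\mathcal{T}_{co}}
\DeclareMathOperator{\bary}{bar}
\DeclareMathOperator{\CAT}{CAT}

\begin{document}

\title[Weak and coconvex topologies]{On the weak and coconvex topologies of Hadamard spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hadamard spaces, midpoints, weak topology, coconvex topology}
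\subjclass[2020]{53C23, 51F99, 54D10, 05C65}

\begin{abstract}
We construct a bounded two-dimensional Hadamard space which is not a finite union of proper convex subsets, although its weak topology is compact and metrizable. Any two nonempty open sets of its coconvex topology therefore meet. This solves a problem of Lytchak and Petrunin. We also answer their three other questions on these topologies. In particular, the coconvex topology of the infinite-dimensional complex hyperbolic space is Hausdorff, which settles a question raised by Monod in 2006.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and background}
A Hadamard space, that is, a complete $\CAT(0)$ space, carries two natural substitutes for the weak topology of a Hilbert space. The \emph{weak topology} $\Tw$ of Lytchak and Petrunin \cite{LP23} is determined by the weak convergence of sequences in the sense of Jost \cite{Jos94}, which is the convergence used for fixed points and gradient flows (see \cite{Bac23}). The \emph{coconvex topology} $\Tc$ was introduced by Monod in his work on superrigidity \cite{Mon06}. It is the coarsest topology in which all metrically closed convex sets are closed. Closed balls are compact in both, and the main difficulty is to separate points.

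Lytchak and Petrunin list five problems \cite[Problems 1.6--1.10]{LP23}. The last is Gromov's question on the compactness of closed convex hulls. It was recently answered in the negative by Goodwin \cite{Goo26}; see also \cite{Lyt26} and the earlier work \cite{BKS24}. As far as we know, the other four have remained open.
\begin{enumerate}[label=(P\arabic*)]
\item Is there a bounded Hadamard space on which $\Tw$ is Hausdorff and different from $\Tc$?
\item (Monod \cite{Mon06}) Is $\Tc$ Hausdorff on the infinite-dimensional complex hyperbolic space?
\item If $\Tw$ is Hausdorff on bounded sets, is it Hausdorff on the whole space?
\item What are the separation properties of $\Tw$ and $\Tc$ on $L^2(\Omega,Y)$, where $\Omega$ is a probability space and $Y$ is a locally compact Hadamard space?
\end{enumerate}

Kell \cite{Kel14} showed that $\Tc$ can fail to be Hausdorff. A bounded space with $\Tw\ne\Tc$ is given in \cite[Section 4]{LP23}, but there $\Tw$ is not Hausdorff either. The same paper shows that $\Tc$ is not Hausdorff on certain Hadamard manifolds. Those examples are locally compact, so the two topologies agree on their bounded subsets. In the positive direction, $\Tc$ is Hausdorff on finite-dimensional cubical complexes and on finite-dimensional manifolds of pinched negative curvature \cite[Proposition 1.5]{LP23}.

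Our main result, Theorem \ref{main}, solves (P1) in a strong form. We obtain a bounded space on which $\Tw$ is compact and metrizable while \emph{no} two points have disjoint $\Tc$-neighbourhoods. The space is two-dimensional and locally compact away from one point. Neither feature can be improved, since $\Tc$ is Hausdorff on $\R$-trees and on compact Hadamard spaces, and then it agrees with $\Tw$ on balls.

The method comes from Medina's work on Lipschitz approximability \cite{Med23}. He builds a Banach space out of successive generations of vectors, each made of unique midpoints determined by the previous one, and he keeps their size from decaying. A retraction onto a convex set, with Lipschitz constant close to $1$, that almost fixes finitely many vectors is then forced to almost fix every generation. We use this propagation in the opposite direction, from distant generations towards the first. We also supply so many starting configurations that any finite cover has a member containing one of them.

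Three further ingredients are borrowed. The use of right triangles whose angles are square summable but not summable is due to Monod \cite{Mon16}; his space has a Hausdorff coconvex topology. A pigeonhole argument for finite convex covers, in a cone over an infinitely branching tree, appears in \cite[Lemma 4.1]{LP23}. Cones over graphs of large girth are a familiar source of Hadamard spaces, see for instance \cite{Kon12}.

Section \ref{mainsec} contains an outline of the construction followed by the proof. Section \ref{rest}, which is independent of it, answers (P2) and (P3) affirmatively (Theorem \ref{CH} and Proposition \ref{global}). It also determines exactly when each of the topologies in (P4) is Hausdorff (Theorem \ref{L2}).

\subsection{Definitions and notation}
Our reference for $\CAT(\kappa)$ spaces is \cite{BH99}, and $\N=\{1,2,\dots\}$. Let $X$ be a Hadamard space. We write $[x,y]$ for the geodesic between $x,y\in X$ and $m(x,y)$ for its midpoint. A set is \emph{convex} if it contains the geodesic between any two of its points. The \emph{barycenter} $\bary(x_1,\dots,x_N)$ is the unique minimizer of $z\mapsto\sum_i d(x_i,z)^2$; in particular $\bary(x,y)=m(x,y)$. We call $X$ \emph{flat} if it is isometric to a convex subset of a Hilbert space. Topological terms refer to the metric unless another topology is named.

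A bounded sequence $(x_k)$ \emph{converges weakly} to $x$ if, for every $y\in X$, the nearest-point projections of $x_k$ onto $[x,y]$ converge to $x$. A set is $\Tw$-closed if it contains the limit of each of its weakly convergent sequences. The complements of finite unions of closed convex sets form a base of $\Tc$.

We use the following results from \cite[Theorem 1.2, Proposition 3.1 and Corollary 5.3]{LP23}. Weak limits are unique, and the $\Tw$-convergent sequences are exactly the weakly convergent ones, with the same limits. The topology $\Tw$ is finer than $\Tc$ and coarser than the metric topology. Bounded closed convex sets are $\Tw$-compact. Note also that, by the definition of $\Tw$, a real function is $\Tw$-continuous as soon as it preserves weak limits of sequences.

Weak convergence will be checked through a standard criterion.

\begin{fact}\label{crit}
Let $(x_k)$ be bounded and suppose that
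$$\liminf_k\big(d(x_k,z)^2-d(x_k,x)^2\big)\ge0\qquad\text{for every }z\in X.$$
Then $(x_k)$ converges weakly to $x$.
\end{fact}
\begin{proof}
Otherwise, along a subsequence, the projections $p_k$ of $x_k$ onto some $[x,y]$ converge to a point $z\neq x$. The projection inequality $d(x_k,x)^2\ge d(x_k,p_k)^2+d(p_k,x)^2$ then shows that the lower limit above is at most $-d(z,x)^2<0$.
\end{proof}

Let $\Sigma$ be a complete geodesic metric graph whose cycles all have length at least $2\pi$. Such a graph is $\CAT(1)$ \cite[II.1.15]{BH99}, and each injective path in it of length less than $\pi$ is a geodesic. The \emph{Euclidean cone} over $\Sigma$ consists of the points $s\cdot y$, with $s\ge0$ and $y\in\Sigma$, where all the points $0\cdot y$ are identified to an apex $o$. Its metric is
$$d(s\cdot y,t\cdot z)^2=s^2+t^2-2st\cos\big(\min\{\pi,d_\Sigma(y,z)\}\big).$$
By Berestovskii's theorem the cone is a Hadamard space \cite[I.5.9 and II.3.14]{BH99}. If $d_\Sigma(y,z)\ge\pi$, the geodesic from $s\cdot y$ to $t\cdot z$ passes through $o$. The cone over a geodesic of length less than $\pi$ is convex and isometric to a planar sector.

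\section{Main result}\label{mainsec}

\subsection{Sketch of the proof}
Consider a binary tree of depth $\ell$ whose edges have length $\pi/\ell$. If a convex subset of the cone over the tree contains all the leaves at radius $s$, then repeated midpoints force it to contain the root at radius $s\cos^{\ell}(\pi/\ell)$. For large $\ell$, membership in a convex set thus travels an angular distance $\pi$ with almost no loss of radius.

We build a graph from finite sets $V_1,V_2,\dots$ joined by such trees. The set $V_{n+1}$ carries a family of distinguished subsets. Each of them is the set of leaves of a forest whose roots are \emph{all} the points of $V_n$. A convex set which captures one distinguished subset therefore captures $V_n$, then $V_{n-1}$, and so on. The family is chosen so that every colouring of $V_{n+1}$ with $n$ colours is constant on one of its members. Consequently, in any finite convex cover one set captures everything.

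Lemma \ref{girth} shows that the forests create no short cycles, so that the cone is $\CAT(0)$. Lemma \ref{convex} cuts a bounded convex set $X$ out of the cone, and Lemma \ref{prop} is the propagation step. Finally, the graph is proper, so a sequence in $X$ without convergent subsequences has to converge weakly to the apex. This yields the metrizability of $\Tw$ in Lemma \ref{weak}.

\subsection{Final construction}

\begin{theorem}\label{main}
There is a bounded, separable, two-dimensional Hadamard space $X$ such that $(X,\Tw)$ is compact and metrizable, whereas any two nonempty $\Tc$-open subsets of $X$ intersect.
\end{theorem}

Let $E$ be a family of subsets of a finite set $V$. Its \emph{incidence graph} is the bipartite graph on $V\sqcup E$ in which $w$ is adjacent to $e$ when $w\in e$. We need the theorem of Erd\H{o}s and Hajnal on hypergraphs of large girth and large chromatic number \cite{EH66}, for which Lov\'asz gave a constructive proof \cite{Lov68}.

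\begin{fact}\label{EH}
For all integers $q,\ell\ge2$ and $n\ge1$ there are a finite set $V$ and a family $E$ of $q$-element subsets of $V$ such that
\begin{enumerate}
\item every map $V\to\{1,\dots,n\}$ is constant on some $e\in E$;
\item every cycle of the incidence graph has at least $2\ell$ edges.
\end{enumerate}
\end{fact}

After discarding unused points we may, and always will, assume that $E$ covers $V$.

\medskip
\noindent\textbf{The graph.} For $n\in\N$ put
$$\ell_n=2^{n+1},\qquad \theta_n=\frac{\pi}{\ell_n}\le\frac\pi4.$$
Let $V_1$ be a singleton. Given $V_n$, let $(V_{n+1},E_{n+1})$ be provided by Fact \ref{EH} for $q=2^{\ell_n}|V_n|$, $\ell=\ell_n$ and $n$ colours. We take the sets $V_n$ pairwise disjoint and call their elements \emph{junctions}.

Split each $e\in E_{n+1}$ into sets $e_v$, $v\in V_n$, with $2^{\ell_n}$ elements each. Let $T_{e,v}$ be a full binary tree of depth $\ell_n$, with edges of length $\theta_n$, whose root is $v$ and whose leaves are the elements of $e_v$. Apart from its root and leaves, this tree is disjoint from all the others. We say that $T_{e,v}$ belongs to \emph{generation} $n$. For fixed $e$, the trees $T_{e,v}$ with $v\in V_n$ are pairwise disjoint.

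Let $\Sigma$ be the union of all these trees. It is a connected and locally finite graph, and we give it the length metric. Define the \emph{height} $h:\Sigma\to\R$ on a tree of generation $n$ as $n\pi$ plus the distance to the root within that tree. Then $h=n\pi$ on $V_n$, and $h$ is well defined and $1$-Lipschitz. Each set
$$\Sigma_n=\{y\in\Sigma: h(y)\le n\pi\}$$
is a finite graph. Hence $\Sigma$ is proper, and in particular complete and geodesic.

\begin{lemma}\label{girth}
Every cycle in $\Sigma$ has length at least $2\pi$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be a cycle, that is, an embedded circle. A path can change trees only at a junction, and $\Gamma$ lies in no single tree. So $\Gamma$ passes through distinct junctions $w_1,\dots,w_j$, listed in cyclic order, with $j\ge2$. They cut $\Gamma$ into $j$ arcs, each contained in one tree.

\textbf{Case 1,} some arc joins the root of its tree to a leaf. Then $\Gamma$ contains two points whose heights differ by $\pi$, so its length is at least $2\pi$.

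\textbf{Case 2,} every arc joins two leaves of its tree. Then all the $w_i$ lie in the same set $V_{n+1}$. The arc from $w_i$ to $w_{i+1}$ lies in a tree $T_{e_i,v_i}$ of generation $n$ and has length at least $2\theta_n$. The sets $e_i$ are not all equal, for otherwise $\Gamma$ would lie in a forest. Choose $i$ with $e_{i-1}\ne e_i$, the indices being taken modulo $j$. The closed walk
$$w_1,e_1,w_2,e_2,\dots,w_j,e_j,w_1$$
in the incidence graph passes through $w_i$ only once. It therefore contains a path from $e_i$ to $e_{i-1}$ avoiding $w_i$. Adding $w_i$ to this path gives a cycle with at most $2j$ edges. By Fact \ref{EH} we have $j\ge\ell_n$, and the length of $\Gamma$ is at least $2\theta_n\ell_n=2\pi$.
\end{proof}

\noindent\textbf{The space.} By Lemma \ref{girth}, the Euclidean cone $Z$ over $\Sigma$ is a Hadamard space. Set
$$r_1=1,\qquad r_{n+1}=r_n(\cos\theta_n)^{-\ell_n}.$$
Since $-\log\cos\theta\le\theta^2$ for $0\le\theta\le\pi/4$,
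\begin{equation}\label{bounded}
\log r_n\le\sum_{k=1}^\infty\ell_k\theta_k^2=\frac{\pi^2}{2}\qquad(n\in\N).
\end{equation}
For a vertex $a$ at depth $j$ in a tree of generation $n$, let
$$r(a)=r_n(\cos\theta_n)^{-j},\qquad \widehat a=r(a)\cdot a\in Z.$$
This is consistent at the junctions, where $r=r_n$ on $V_n$. If $b$ is a child of $a$ in such a tree, then
\begin{equation}\label{right}
r(a)=r(b)\cos\theta_n.
\end{equation}
So the solid triangle with vertices $o,\widehat a,\widehat b$, which lies in the sector over the edge $[a,b]$, has a right angle at $\widehat a$.

We define $X$ as the union of all these triangles. Equivalently, extend $r$ continuously to $\Sigma$ by putting $r(y)=r(a)/\cos d_\Sigma(a,y)$ for $y\in[a,b]$. Then
$$X=\{s\cdot y:\ y\in\Sigma,\ 0\le s\le r(y)\}.$$
The sets $X_n=\{s\cdot y\in X:y\in\Sigma_n\}$ are compact and increasing, and their union is $X$.

\begin{lemma}\label{convex}
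The set $X$ is bounded, closed and convex in $Z$.
\end{lemma}
\begin{proof}
It is bounded by \eqref{bounded} and closed because $r$ is continuous. Let $s\cdot y$ and $t\cdot z$ belong to $X$. If $st=0$, $y=z$ or $d_\Sigma(y,z)\ge\pi$, the geodesic between them lies in $[o,s\cdot y]\cup[o,t\cdot z]\subset X$.

Otherwise, let $S$ be the planar sector over $[y,z]$. Then $X\cap S$ is a simple polygon, made of finitely many consecutive triangles with apex $o$. Its angle at $o$ is $d_\Sigma(y,z)<\pi$. Its angles at $r(y)\cdot y$ and $r(z)\cdot z$ are angles of triangles. Any other corner is of the form $\widehat a$ for a vertex $a$ interior to $[y,z]$. The angle there is the sum of two angles of the right triangles defining $X$, so it is at most $\pi$. Hence the polygon is convex, and it contains the required geodesic.
\end{proof}

Thus $X$ is a bounded Hadamard space. Being a countable union of compact triangles, it is separable and has topological dimension two. Since $\Sigma$ is locally compact, so is $X\setminus\{o\}$. We now come to the propagation of midpoints.

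\begin{lemma}\label{prop}
Let $n\ge2$ and $e\in E_{n+1}$. If a convex set $C\subset X$ contains $\widehat w$ for every $w\in e$, then $X_n\subset C$.
\end{lemma}
\begin{proof}
Let $b,b'$ be the two children of a vertex $a$ in a tree of generation $k$. The path $b,a,b'$ has length $2\theta_k<\pi$, so it is a geodesic of $\Sigma$. Computing in the sector over this path and using \eqref{right}, we get
$$m(\widehat b,\widehat{b'})=\big(r(b)\cos\theta_k\big)\cdot a=\widehat a.$$
Say that a vertex $a$ is \emph{captured} if $\widehat a\in C$. By the last identity, if all the leaves of one of our trees are captured, then so are all its vertices.

Applying this to the trees $T_{e,v}$, we find that every $v\in V_n$ is captured. The leaves of every tree of generation $n-1$ lie in $V_n$, so all the vertices of these trees are captured, including those of $V_{n-1}$. Continuing downwards, we capture every vertex of $\Sigma_n$.

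Moreover, for $v\in V_n$ and $w\in e$ we have $d_\Sigma(v,w)\ge h(w)-h(v)=\pi$, whence $o\in[\widehat v,\widehat w]\subset C$. Thus $C$ contains the three corners of each triangle of $X_n$, and $X_n\subset C$.
\end{proof}

\begin{lemma}\label{weak}
Let $x_k=s_k\cdot y_k$ be a sequence in $X$.
\begin{enumerate}
\item Either $(x_k)$ has a convergent subsequence, or $h(y_k)\to\infty$.
\item If $h(y_k)\to\infty$, then $(x_k)$ converges weakly to $o$.
\end{enumerate}
Consequently, $(X,\Tw)$ is compact and metrizable.
\end{lemma}
\begin{proof}
Statement (1) holds because the sets $X_n$ are compact. For (2), fix $z=t\cdot y\in X$. For large $k$ we have $d_\Sigma(y_k,y)\ge\pi$, so $d(x_k,z)=s_k+t\ge d(x_k,o)$ and Fact \ref{crit} applies.

Given a continuous and compactly supported $\varphi:\Sigma\to\R$, consider the continuous function $F_\varphi(s\cdot y)=s\varphi(y)$ on $X$. Suppose that $x_k\to x$ weakly. By (1), (2) and the uniqueness of weak limits, every subsequence has a further subsequence of one of two kinds. Either it converges to $x$ in the metric, or $h(y_k)\to\infty$ along it and $x=o$. In the second case $F_\varphi(x_k)=0=F_\varphi(x)$ eventually. It follows that $F_\varphi(x_k)\to F_\varphi(x)$, so $F_\varphi$ is $\Tw$-continuous.

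Let $\varphi$ run over the functions $\max\{0,1/i-d_\Sigma(\cdot,z)\}$, where $i\in\N$ and $z$ lies in a countable dense subset of $\Sigma$. For any distinct $y,y'\in\Sigma$, one of them is positive at $y$ and vanishes at $y'$. Hence the corresponding $F_\varphi$ separate the points of $X$. They define a continuous injection of the compact space $(X,\Tw)$ into $\R^\N$, which is a homeomorphism onto its image.
\end{proof}

The assertion about $\Tc$ in Theorem \ref{main} follows from a sharper statement, in which the convex sets need not be closed.

\begin{theorem}\label{precise}
If $X=C_1\cup\dots\cup C_k$ with every $C_i$ convex, then $C_i=X$ for some $i$.
\end{theorem}
\begin{proof}
Let $n\ge\max\{k,2\}$. Colour each $w\in V_{n+1}$ with an index $i$ such that $\widehat w\in C_i$. By Fact \ref{EH}, some $e\in E_{n+1}$ receives a single colour $i(n)$, and Lemma \ref{prop} gives $X_n\subset C_{i(n)}$. Some index $i$ equals $i(n)$ for infinitely many $n$. Since the sets $X_n$ increase to $X$, we conclude that $C_i=X$.
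\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Lemmas \ref{convex} and \ref{weak}, only the last assertion remains. Every nonempty $\Tc$-open set contains the complement of a finite union of proper closed convex subsets. If two such open sets were disjoint, $X$ would be a finite union of proper convex subsets, contrary to Theorem \ref{precise}.
\end{proof}

It is suggested in \cite{LP23} that the failure of the Hausdorff property for $\Tc$ should be related to Gromov's question. In our space this failure is detected neither by convex hulls of compact sets nor by sequences.

\begin{proposition}\label{nice}
The closed convex hull of every compact subset of $X$ is compact. Moreover, a sequence in $X$ converges to $x$ in $\Tc$ if and only if it converges weakly to $x$.
\end{proposition}
\begin{proof}
An injective path which leaves $\Sigma_n$ enters a tree of generation $n$ through its root, and it cannot return to $\Sigma_n$ before reaching a leaf. Hence geodesics of length less than $\pi$ with endpoints in $\Sigma_n$ stay in $\Sigma_n$, and $X_n$ is convex. Given a compact set $K\subset X$ and $\ep>0$, the closed $\ep$-neighbourhood of some $X_n$ contains $K$. This neighbourhood is convex, so it contains the closed convex hull of $K$. The hull is therefore totally bounded, hence compact.

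Weak convergence implies $\Tc$-convergence because $\Tc\subset\Tw$. Conversely, let $x_k=s_k\cdot y_k$ converge to $x$ in $\Tc$. It suffices to find in every subsequence a further one which converges weakly to $x$. If a subsequence converges to $z$ in the metric, then $x$ lies in every closed ball of positive radius around $z$, so $x=z$. Otherwise, by Lemma \ref{weak}, we may assume that $x_k\to o$ weakly and that the $y_k$ are at mutual distance at least $\pi$. The sets $\bigcup_{k\ge j}[o,x_k]$ are then closed and convex, so they all contain $x$. Their intersection is $\{o\}$, and thus $x=o$.
\end{proof}

\begin{corollary}
The coconvex topology of a bounded Hadamard space can have unique limits of sequences without being sequential.
\end{corollary}
\begin{proof}
On $X$, the sequentially $\Tc$-closed sets are the $\Tw$-closed sets by Proposition \ref{nice}, and $\Tc\ne\Tw$ by Theorem \ref{main}.
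\end{proof}

\section{The remaining problems}\label{rest}

\subsection{The complex hyperbolic space}
Let $H$ be a complex Hilbert space, with inner product linear in the first variable. The complex hyperbolic space modelled on $H$ is the open unit ball $\B$ of $H$ with the metric
\begin{equation}\label{metric}
\cosh d(x,y)=\frac{|1-\langle x,y\rangle|}{\sqrt{(1-\|x\|^2)(1-\|y\|^2)}}.
\end{equation}
It is a complete $\CAT(-1)$ space whose metric induces the norm topology. Its unit speed geodesics are the curves $x(t)=w(t)/z(t)$, where $(z,w):\R\to\C\oplus H$ satisfies $(z,w)''=(z,w)$ and
\begin{equation}\label{geod}
\|w\|^2=|z|^2-1,\qquad \langle w',w\rangle=z'\overline z,\qquad \|w'\|^2=1+|z'|^2.
\end{equation}
See \cite{GR84} and \cite[Chapter II.10]{BH99}; statements about geodesics and triangles reduce to finite-dimensional subspaces of $H$.

\begin{theorem}\label{CH}
The coconvex topology of $\B$ is the restriction of the weak topology of $H$. In particular, it is Hausdorff.
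\end{theorem}

The point is to enclose a thin Euclidean neighbourhood of a complex hyperplane in a thin convex set. The idea of letting a convex set widen slowly towards infinity goes back to Anderson \cite{And83}. Here it can be carried out by a formula which does not depend on the dimension.

\begin{lemma}\label{slab}
For every unit vector $v\in H$, $c\in\C$ and $\ep>0$, the closed set
$$K(v,c,\ep)=\Big\{x\in\B:\ |\langle x,v\rangle-c|\le\ep^3+3\ep(1-\|x\|^2)^{1/3}\Big\}$$
is convex in $(\B,d)$.
\end{lemma}
\begin{proof}
Let $x=w/z$ be a geodesic as in \eqref{geod}, and put $a=|z|=(1-\|x\|^2)^{-1/2}$. The Cauchy--Schwarz inequality gives $|z'|^2a^2\le(1+|z'|^2)(a^2-1)$, so $|z'|\le a$. Also, by \eqref{geod},
\begin{equation}\label{speed}
a^2\|x'\|^2=\Big\|w'-\frac{z'}{z}w\Big\|^2=1-\frac{|z'|^2}{a^2}\le1.
\end{equation}
Define
$$u=\langle x,v\rangle-c,\qquad L=zu=\langle w,v\rangle-cz,\qquad b=|L|,\qquad\tau=\ep a^{1/3}.$$
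Then $x(t)\in K(v,c,\ep)$ if and only if $F(t)\le0$, where $F=b-\tau^3-3\tau$. It is enough to prove that $F''>0$ wherever $F>0$, since $F$ then has no positive local maximum. So we work near a point where $b>\tau^3+3\tau$. In particular $L\ne0$ there.

Let $\alpha=\operatorname{Im}(z'/z)$, $\beta=\operatorname{Im}(L'/L)$ and $\kappa=1+\alpha^2$. We have $|\alpha|\le1$, so $1\le\kappa\le2$. Writing the equations $z''=z$ and $L''=L$ in polar coordinates, we obtain
$$a''=\kappa a,\qquad b''=(1+\beta^2)b.$$
By \eqref{speed}, $|\beta-\alpha|\le|u'/u|\le1/b$. Hence $\beta^2\ge\alpha^2+2\alpha(\beta-\alpha)\ge\alpha^2-2/b$, and
\begin{equation}\label{b2}
b''\ge\max\{b,\ \kappa b-2\}.
\end{equation}
On the other hand, $\tau^3+3\tau=g(a)$ for the concave function $g(s)=\ep^3s+3\ep s^{1/3}$. Thus
\begin{equation}\label{g2}
(\tau^3+3\tau)''\le g'(a)a''=\kappa(\tau^3+\tau).
\end{equation}

\textbf{Case 1,} $\tau\le1$. By \eqref{b2},
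$$b''\ge b>\tau^3+3\tau\ge2(\tau^3+\tau)\ge\kappa(\tau^3+\tau).$$

\textbf{Case 2,} $\tau>1$. Again by \eqref{b2},
$$b''\ge\kappa b-2>\kappa(\tau^3+\tau)+2\kappa\tau-2>\kappa(\tau^3+\tau).$$
In both cases \eqref{g2} gives $F''>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CH}]
We first show that $f=\langle\cdot,v\rangle$ is $\Tc$-continuous for every unit vector $v$. Let $D$ be a nonempty closed subset of the closed unit disc and let $x\in\B\setminus f^{-1}(D)$. Choose $0<\ep<1$ with $4\ep<\operatorname{dist}(f(x),D)$, and cover $D$ by finitely many discs of radius $\ep^3$ with centres $c_i\in D$. The sets $K(v,c_i,\ep)$ cover $f^{-1}(D)$ and none of them contains $x$. By Lemma \ref{slab}, $f^{-1}(D)$ is $\Tc$-closed. So $\Tc$ is finer than the weak topology inherited from $H$.

Conversely, let $C\subset\B$ be nonempty, closed and convex, let $x\in\B\setminus C$, and let $p$ be the projection of $x$ onto $C$. For $y\in C\setminus\{p\}$ the angle at $p$ between $x$ and $y$ is at least $\pi/2$. Comparison with the hyperbolic plane yields
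$$\cosh d(x,y)\ge\cosh d(x,p)\,\cosh d(p,y)\qquad(y\in C).$$
This inequality fails for $y=x$. By \eqref{metric} it is equivalent to
$$\frac{|1-\langle y,x\rangle|}{\sqrt{1-\|x\|^2}}\ge\cosh d(x,p)\,\frac{|1-\langle y,p\rangle|}{\sqrt{1-\|p\|^2}},$$
which is a closed condition on $y$ in the weak topology of $H$. Hence $C$ is relatively closed in that topology.
\end{proof}

\subsection{From balls to the whole space}
Problem (P3) only requires the classical argument showing that a direct limit of an increasing sequence of compact Hausdorff spaces is normal.

\begin{proposition}\label{global}
Let $X$ be a Hadamard space. If $\Tw$ is Hausdorff on every closed ball, then $(X,\Tw)$ is Hausdorff and normal.
\end{proposition}
\begin{proof}
Let $B_n$ be the closed ball of radius $n$ around a fixed point. In the topology $\Tw$ it is closed, compact and Hausdorff, hence normal. Let $A_0,A_1$ be disjoint $\Tw$-closed sets. By Tietze's theorem we find inductively $\Tw$-continuous functions $f_n:B_n\to[0,1]$ such that $f_n=i$ on $A_i\cap B_n$ for $i=0,1$, and $f_{n+1}$ extends $f_n$. A weakly convergent sequence lies, together with its limit, in some $B_n$. So the common extension of the $f_n$ is $\Tw$-continuous, and it separates $A_0$ from $A_1$. Since points are $\Tw$-closed, the result follows.
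\end{proof}

\subsection{Spaces of square integrable maps}
Let $(\Omega,\mu)$ be a probability space and $Y$ a Hadamard space. The space $L^2(\Omega,Y)$ consists of the classes of measurable maps $f:\Omega\to Y$ with separable range which are at finite distance from the constants, where
$$d(f,g)^2=\int_\Omega d(f(\omega),g(\omega))^2\,d\mu(\omega).$$
It is a Hadamard space, its geodesics are computed pointwise, and maps with finite range are dense in it (see \cite{Mon06}).

\begin{theorem}\label{L2}
Let $X=L^2(\Omega,Y)$.
\begin{enumerate}
\item If $Y$ is flat, then $\Tw$ and $\Tc$ are Hausdorff on $X$.
\item If $Y$ is not flat and $\mu$ is not purely atomic, then neither topology is Hausdorff on any ball of positive radius in $X$.
\item If $\mu$ is purely atomic and $Y$ is locally compact, then $\Tw$ is Hausdorff on $X$ and agrees with $\Tc$ on bounded sets. In this case $\Tc$ is Hausdorff on $X$ if and only if it is Hausdorff on $Y$.
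\item If $\mu$ has no atoms and $Y$ is a real hyperbolic space of dimension at least two, then any two nonempty $\Tw$-open subsets of $X$ intersect. Hence the same holds for $\Tc$.
\end{enumerate}
\end{theorem}

The proof compares the barycenter of four points with their iterated midpoint
$$M(y_1,y_2,y_3,y_4)=m\big(m(y_1,y_2),m(y_3,y_4)\big).$$
The first step in the next lemma is the classical symmetry argument for bisymmetric means, cf.\ \cite{Acz48}.

\begin{lemma}\label{flat}
If $M=\bary$ on $Y^4$, then $Y$ is flat.
\end{lemma}
\begin{proof}
Define $M_n:Y^{2^n}\to Y$ by $M_1=m$ and $M_{n+1}(\xi,\eta)=m(M_n(\xi),M_n(\eta))$. We claim that each $M_n$ is symmetric. If $M_n$ is symmetric, then $M_{n+1}$ is invariant under permutations within each half of its arguments. Since $M=\bary$ is symmetric, $M_{n+1}$ is also invariant under the exchange of the second and third quarters. Conjugating by this exchange turns a transposition between the first two quarters into a transposition between the two halves. These permutations therefore generate the symmetric group, and the claim follows.

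Fix $p,x,y\in Y$ and put $N=2^n$. For $0\le j\le N-1$, let $z_j$ be the value of $M_n$ at one copy of $p$, $j$ copies of $y$ and $N-1-j$ copies of $x$. For $j<N-1$, symmetry lets us write $z_j=M_n(p,x,\xi)$ and $z_{j+1}=M_n(p,y,\xi)$ with the same $\xi$. As $m$ is $\frac12$-Lipschitz in each variable,
$$d(z_j,z_{j+1})\le\frac2N\,d\big(m(p,x),m(p,y)\big).$$
For the same reason, $d(x,z_0)\le d(p,x)/N$ and $d(z_{N-1},y)\le d(p,y)/N$. Adding these inequalities and letting $n\to\infty$, we get $d(x,y)\le2d(m(p,x),m(p,y))$. The reverse inequality always holds, so
$$d\big(m(p,x),m(p,y)\big)=\tfrac12d(x,y)\qquad(p,x,y\in Y).$$
By iteration, every angle of every triangle equals its Euclidean comparison angle. The flat triangle lemma \cite[II.2.9]{BH99} shows that all triangles are Euclidean, and so
$$d(p,m(x,y))^2=\tfrac12d(p,x)^2+\tfrac12d(p,y)^2-\tfrac14d(x,y)^2.$$

Fix $q\in Y$ and let $G(x,y)=\frac12\big(d(x,q)^2+d(y,q)^2-d(x,y)^2\big)$. By the last identity, $G$ takes midpoints to arithmetic means in each variable. Hence, for $\xi,\eta\in Y^N$,
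$$\sum_{i,j=1}^N\big(G(\xi_i,\xi_j)-2G(\xi_i,\eta_j)+G(\eta_i,\eta_j)\big)=N^2d\big(M_n(\xi),M_n(\eta)\big)^2\ge0.$$
We may repeat entries and, since $G(q,\cdot)=0$, pad the tuples with copies of $q$. Thus $\sum_{i,j}c_ic_jG(y_i,y_j)\ge0$ for all finite families of points $y_i$ and integers $c_i$, and therefore for real $c_i$ too. So $G(x,y)=\langle\Phi(x),\Phi(y)\rangle$ for a map $\Phi$ from $Y$ into a real Hilbert space. This map is isometric, and its image is convex because $Y$ is geodesic.
\end{proof}

\begin{lemma}\label{mix}
Let $A\subset\Omega$ have positive measure and contain no atoms, and let $f_1,\dots,f_4\in L^2(\Omega,Y)$ agree outside $A$. Let $U$ and $V$ be $\Tw$-open sets containing $M(f_1,\dots,f_4)$ and $\bary(f_1,\dots,f_4)$, respectively. Then $U\cap V$ contains a map $F$ with $F(\omega)\in\{f_1(\omega),\dots,f_4(\omega)\}$ for all $\omega$.
\end{lemma}
\begin{proof}
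We start with an observation. Let $g_1,\dots,g_N\in L^2(\Omega,Y)$ agree outside $A$. For $k\in\N$, let $(A_{k,i})_{i=1}^N$ be a measurable partition of $A$, and suppose that $\mathbf 1_{A_{k,i}}\to1/N$ weak$^*$ in $L^\infty(A)$ for each $i$. Let $h_k$ equal $g_i$ on $A_{k,i}$ and $g_1$ outside $A$. Then
$$d(h_k,z)^2\longrightarrow\frac1N\sum_{i=1}^Nd(g_i,z)^2\qquad\text{for every }z\in L^2(\Omega,Y).$$
By Fact \ref{crit}, $(h_k)$ converges weakly to $\bary(g_1,\dots,g_N)$.

Since $A$ has no atoms, there are functions $\sigma_k:A\to\{-1,1\}$ which are independent and have mean zero for the normalized measure. Extend them by $1$ outside $A$. We will use that a uniformly bounded orthonormal sequence on $A$ is weak$^*$ null. Rename $f_1,\dots,f_4$ as $f_{1,1},f_{1,-1},f_{-1,1},f_{-1,-1}$ and define
$$F_{k,l}(\omega)=f_{\sigma_k(\omega),\sigma_l(\omega)}(\omega),\qquad G_k(\omega)=m\big(f_{\sigma_k(\omega),1}(\omega),f_{\sigma_k(\omega),-1}(\omega)\big).$$
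The observation with $N=2$ shows that $F_{k,l}\to G_k$ weakly as $l\to\infty$, and that $G_k\to M(f_1,\dots,f_4)$ weakly. So for every large $k$ we have $G_k\in U$, and we can choose $l(k)>k$ with $F_{k,l(k)}\in U$.

The indicator of $\{\sigma_k=i,\ \sigma_{l(k)}=j\}$ is $\frac14(1+i\sigma_k)(1+j\sigma_{l(k)})$. It tends to $1/4$ weak$^*$ on $A$, because $l(k)\to\infty$ and the products $\sigma_k\sigma_{l(k)}$ are orthonormal. The observation with $N=4$ now shows that $F_{k,l(k)}\to\bary(f_1,\dots,f_4)$ weakly. Hence $F_{k,l(k)}\in U\cap V$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{L2}]
(1): Here $X$ is isometric to a closed convex subset of a Hilbert space. Open half-spaces are $\Tc$-open and separate its points, and $\Tw$ is finer than $\Tc$.

\smallskip
(2): By Lemma \ref{flat} there are $y_1,\dots,y_4\in Y$ such that $p=M(y_1,\dots,y_4)$ and $q=\bary(y_1,\dots,y_4)$ are different. Let $B$ be a ball of positive radius centred at $f\in X$. Choose a set $A$ of positive measure without atoms, so small that $B$ contains every measurable map which equals $f$ outside $A$ and takes values in $\{y_1,\dots,y_4,p,q\}$ on $A$.

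Let $f_i$ equal $y_i$ on $A$ and $f$ elsewhere. The maps $M(f_1,\dots,f_4)$ and $\bary(f_1,\dots,f_4)$ equal $f$ outside $A$, while on $A$ they equal $p$ and $q$, respectively. They are distinct points of $B$, and by Lemma \ref{mix} any two of their $\Tw$-neighbourhoods meet inside $B$. The same follows for the coarser topology $\Tc$.

\smallskip
(3): The evaluation at an atom is a Lipschitz map $X\to Y$ which takes geodesics to geodesics. Preimages of closed convex sets are then closed and convex, so the map is continuous for the coconvex topologies. The evaluations separate the points of $X$. Therefore $\Tc$ is Hausdorff on $X$ if it is so on $Y$. The converse follows in the same way from the embedding of $Y$ into $X$ as the constant maps.

By the Hopf--Rinow theorem, each evaluation sends a closed ball of $X$ into a compact subset of $Y$. On a compact set $\Tc$ is Hausdorff: given two distinct points, cover the set by finitely many closed balls, none of which contains both. Hence $\Tc$ is Hausdorff on every closed ball of $X$. There it agrees with the finer compact topology $\Tw$. Proposition \ref{global} now shows that $\Tw$ is Hausdorff on $X$.

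\smallskip
(4): In a hyperbolic plane inside $Y$, take three rays from a point $y_4$ at mutual angles $2\pi/3$. Let $y_1,y_2,y_3$ be their points at distance $t\ge0$ from $y_4$. The barycenter of $y_1,\dots,y_4$ lies in this plane, and it equals $y_4$ by symmetry. The point $m(y_1,y_2)$ lies on the ray opposite to the third one, at a distance $s$ from $y_4$ given by $\tanh s=\frac12\tanh t$. Therefore
$$d\big(M(y_1,\dots,y_4),\bary(y_1,\dots,y_4)\big)=\frac12\Big|\frac t2-s\Big|.$$
As $s$ is bounded and continuous in $t$, this quantity takes every value in $[0,\infty)$. The isometries of $Y$ act transitively on ordered pairs at a given distance. So every $(p,q)\in Y^2$ is of the form $(M(\xi),\bary(\xi))$ with $\xi\in Y^4$.

Let $U,V$ be nonempty $\Tw$-open sets. They are open in the metric, so they contain maps $f$ and $g$ with finite range. Choosing a quadruple for each value of $(f,g)$, we obtain $f_1,\dots,f_4\in X$ with $M(f_1,\dots,f_4)=f$ and $\bary(f_1,\dots,f_4)=g$. Lemma \ref{mix} with $A=\Omega$ gives $U\cap V\ne\emptyset$.
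\end{proof}

\end{document}
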